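\documentclass[aps,pre,onecolumn,amssymb]{revtex4-1}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Semiclassics for any number of $\delta$-interacting particles:\\ The exact smooth spectrum of a gas with spin between hard walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the smooth part of the density of states of $N$ particles with contact interaction in a one-dimensional box, for every $N$, arbitrary spin and statistics, and both signs of the coupling. Its Laplace transform is a polynomial in the length $L$ of the box that contains all volume, surface and corner terms. We prove that it differs from the exact partition function only at the exponential order $\exp(-L^2/N\beta)$, and we write it as a finite sum of Gaussian integrals over a matrix-valued Gaudin determinant. For spin $1/2$ the matrices can be eliminated, and all particle numbers are generated by one nonlinear integral equation and two Fredholm determinants. This gives the boundary free energy of the Gaudin--Yang gas to all orders in the fugacity, without the string hypothesis.
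\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional gas with $\delta$-interactions was solved by Lieb and Liniger for spinless bosons \cite{lieb}, and by Gaudin and Yang for particles with spin \cite{yang}. It remains solvable between hard walls \cite{gaudin}. These solutions determine the levels one at a time. For thermodynamics and spectral statistics one needs instead the smooth part of the density of states (DOS), which in a billiard is given by the Weyl expansion \cite{balian}.

Geiger, Urbina, Hummel and Richter \cite{geiger} obtained this expansion for two particles in a box. They mapped the problem to a triangle with a Robin side and evaluated the corner terms at arbitrary repulsive or attractive coupling. For more particles there are approximate cluster expansions \cite{hummel}. Exact formulas are known for spinless repulsive bosons on a ring, from the work of Kato and Wadati \cite{kato} and the trace formula of Urbina, Kelly and Richter \cite{urbina}.

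In a large system the corner terms combine into the boundary free energy, or $g$-function. For diagonal scattering, which includes spinless repulsive bosons, it is known in terms of Fredholm determinants \cite{dorey,pozsgay}, and Kostov, Serban and Vu derived it term by term in the particle number \cite{ksv}. With spin the scattering is not diagonal, and the same method applied to magnon strings gives a divergent result that needs a subtraction \cite{ksv2}. Lattice methods give boundary terms for the XXZ chain and the sine-Gordon model \cite{lattice}. For the repulsive two-component gases they give the bulk pressure, in terms of two integral equations \cite{patu}. To our knowledge, the exact wall and corner terms of the gas with spin have not been found beyond two particles.

The aim of this paper is to remove the restrictions on particle number, spin and sign of the coupling together. We first construct the complete Weyl expansion and bound its remainder, Eqs.~(\ref{weyl}) and (\ref{remainder}). We then express it through the two-body scattering matrix, Eq.~(\ref{main}). For spin $1/2$ we reduce it to scalar determinants, Eq.~(\ref{folded}), and sum it over $N$, Eq.~(\ref{gfun}).

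\section{\boldmath $N$ particles on a line segment}

\subsection{Configuration space}

In units $\hbar^2/2m=1$ the Hamiltonian is
\begin{equation}
H=-\sum_{j=1}^N\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c\in\R,
\end{equation}
with Dirichlet conditions at $x_j=0$ and $x_j=L$. The wave function $\Psi$ takes values in a finite-dimensional unitary representation $V$ of the permutation group. Exchanging $x_j$ and $x_{j+1}$ multiplies it by the corresponding matrix $P_j$. Spinless bosons have $V=\C$ and $P_j=1$. Spin-$1/2$ bosons (fermions) have $V=(\C^2)^{\otimes N}$, with $P_j$ equal to plus (minus) the exchange of two spins. Other choices of $V$ describe a fixed total spin, mixtures, or distinguishable particles.

It is enough to work in the fundamental domain $\F=\{0<x_1<\dots<x_N<L\}$. Its faces are given by the vanishing of one of the gaps $g_0=x_1$, $g_j=x_{j+1}-x_j$, $g_N=L-x_N$. The boundary conditions are $\Psi=0$ at $g_0=0$ and at $g_N=0$, and
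\begin{equation}
(1-P_j)\Psi=0,\qquad (1+P_j)(\partial_{j+1}-\partial_j-c)\Psi=0\qquad\text{at } g_j=0,\quad 0<j<N.
\label{bc}
\end{equation}
We define $H$ as a self-adjoint operator through its quadratic form. The DOS is the inverse Laplace transform of $Z_N=\operatorname{Tr}\e^{-\beta H}$.

\subsection{Propagator}

We use the method of images with integral reflections, which goes back to Gutkin and Sutherland \cite{gutkin}. Related propagators on the line and half-line, and their continuation to attractive coupling, are given in \cite{tracy}.

Let $s_j$ be the reflection in the face $g_j=0$. These reflections generate the group $\widetilde W$ built from the signed permutations $W$ and the translations by $2L\Z^N$. The images $w\F$ tile $\R^N$. A shortest word $w=s_{i_1}\cdots s_{i_\ell}$ describes a chain of tiles from $\F$ to $w\F$ that crosses every mirror separating the two exactly once, and no other mirror \cite{humphreys}.

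Let $c>0$ for the moment. A superposition $\int A(k)\e^{\i k\cdot x}\dd^Nk$ obeys the condition on face $j$ if $S_jA=A$, where
\begin{equation}
\begin{split}
(S_0A)(k)&=-A(-k_1,k_2,\dots),\qquad (S_NA)(k)=-\e^{-2\i k_NL}A(\dots,k_{N-1},-k_N),\\
(S_jA)(k)&=Y_j(k_{j+1}-k_j)A(\dots,k_{j+1},k_j,\dots),\qquad Y_j(u)=\frac{uP_j-\i c}{u+\i c}.
\end{split}
\label{S}
\end{equation}
The matrices $Y_j(u)$ are unitary for real $u$ and commute for fixed $j$. They satisfy $Y_j(u)Y_j(-u)=1$ and the Yang--Baxter equation \cite{yang}. Hence the $S_j$ obey the defining relations of the $s_j$ and generate a representation $S_w$ of $\widetilde W$.

Since $Y_j(u)=P_j-(1+P_j)c\int_0^\infty\e^{-c\epsilon+\i u\epsilon}\dd\epsilon$, each pair reflection acts in position space as a mirror reflection with a detour $\epsilon$, as in \cite{geiger}. Applying $S_w$ to the free kernel $K_0(x-y)=(4\pi\beta)^{-N/2}\e^{-|x-y|^2/4\beta}$ gives
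\begin{equation}
K_w(x,y)=\int\mu_w(\dd\epsilon)\,K_0\Big(x-wy+\sum_p\epsilon_p\alpha_p\Big).
\label{Kw}
\end{equation}
Here $p$ runs over the letters of a shortest word with $0<i_p<N$. The vector $\alpha_p=\pm e_i\pm e_j$ is the normal of the mirror crossed at that step, pointing towards $\F$. The measure $\mu_w$ is the ordered product of the factors $[P_{i_p}\delta(\epsilon_p)-(1+P_{i_p})c\,\e^{-c\epsilon_p}\Theta(\epsilon_p)]\dd\epsilon_p$, with an additional sign $-1$ for each letter $s_0$ or $s_N$.

We show in Appendix~\ref{app:bounds} that Eq.~(\ref{Kw}) converges for all complex $c$, with
\begin{equation}
\|K_w(x,y)\|\le 3^{\ell}\,\e^{4N^3|c|^2\beta}K_0(x-wy),\qquad x,y\in\F.
\label{bound}
\end{equation}
The number $\ell$ of mirrors is at most a constant times $1+|x-wy|/L$. Therefore $K=\sum_wK_w$ converges with all its derivatives, is entire in $c$, and solves the heat equation.

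For $c>0$ each pair $K_w+K_{s_jw}$ obeys the condition on face $j$, and by analyticity it does so for all $c$. If $f$ is smooth with compact support in $\F$, then Eq.~(\ref{bound}) shows that only $w=1$ contributes to $Kf$ as $\beta\to0$. Thus $K$ is the kernel of $\e^{-\beta H}$ for every real $c$, and $Z_N=\int_\F\tr K(x,x)\,\dd^Nx$.

\subsection{Smooth part of the DOS}

Let $J=J(w)\subset\{0,\dots,N\}$ be the set of letters in a shortest word for $w$, and let $|g|=\sum_{j\in J}g_j$. An image lies far away as soon as one of these gaps is large (Appendix~\ref{app:bounds}):
\begin{equation}
|x-wx|^2\ge 4|g|^2/N .
\label{gap}
\end{equation}
If all letters occur, then $|g|=L$ and the term is exponentially small.

Otherwise $w$ belongs to a finite reflection group that fixes an edge, face or corner of $\F$. The vector $x-wx$ is then a linear function of the gaps $g_j$ with $j\in J$, and its coefficients do not depend on $L$. We write $\tr K_w(x,x)=k_w(g)$. Integration over the other gaps yields the factor $(L-|g|)^{N-|J|}/(N-|J|)!$ for $|g|<L$. Extending the remaining integral to infinity, we define
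\begin{equation}
\bar Z_N=\sum_{w:\,|J(w)|\le N}\ \int_{[0,\infty)^J}\dd g\,\frac{(L-|g|)^{N-|J|}}{(N-|J|)!}\,k_w(g).
\label{weyl}
\end{equation}
This finite sum is a polynomial in $L$ whose coefficients are entire in $c$. By Appendix~\ref{app:bounds}, for all real $c$ and $L^2\ge\beta$,
\begin{equation}
|Z_N-\bar Z_N|\le C\Big(\frac{L^2}{\beta}\Big)^{N/2}\exp\Big(4N^3c^2\beta-\frac{L^2}{N\beta}\Big),
\label{remainder}
\end{equation}
where $C$ depends only on $N$ and $\dim V$. So $\bar Z_N$ contains the Weyl expansion to all orders.

Note that the exponent $L^2/N\beta$ cannot be improved in general. For $P_j=-1$ the particles are free spinless fermions. Their partition function contains the term $(-1)^{N-1}Z_1(N\beta)/N$, whose first image correction is of exactly this order.

The smooth DOS $\bar\rho_N(E)$ is the inverse Laplace transform of $\bar Z_N$, and it exists for either sign of $c$. To see this, integrate first along rays in the orthant of gaps and detours. The quadratic form in the Gaussian vanishes on this orthant only at the origin, so we are left with compact angular integrals over
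\begin{equation}
\beta^{-N/2}(-\partial_\lambda)^p\big[\sqrt{\pi\beta}\,\E(\lambda\sqrt\beta)\big],\qquad \E(x)=\e^{x^2}\erfc x,
\end{equation}
with bounded real $\lambda$. For $\operatorname{Re}\beta\ge1$ these functions are bounded by a power of $|\beta|$ times $\e^{\lambda^2\operatorname{Re}\beta}$. They are therefore transforms of distributions supported on a half-line. Explicitly, $\E(\lambda\sqrt\beta)$ with $\lambda\ne0$ is the transform of
\begin{equation}
\frac{\lambda\,\Theta(E)}{\pi\sqrt E\,(E+\lambda^2)}+2\Theta(-\lambda)\delta(E+\lambda^2),
\label{inverse}
\end{equation}
and the powers of $\beta$ act as fractional integrals or derivatives in $E$.

\section{Closed form for arbitrary spin and statistics}

Equation~(\ref{weyl}) is explicit, but it has many terms of high dimension. We now evaluate it by means of the Bethe ansatz. Since $\bar Z_N$ is entire in $c$ and polynomial in $L$, it suffices to take $c>0$ and $L$ large.

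\subsection{Quantization conditions}

The translation of $x_j$ by $-2L$ is the word $s_{j-1}\cdots s_1s_0s_1\cdots s_Ns_{N-1}\cdots s_j$. By Eq.~(\ref{S}) it acts as multiplication by
\begin{equation}
\begin{split}
T_j(k)&=\e^{2\i k_jL}\mathcal A_j\mathcal B_j\mathcal C_j,\\
\mathcal A_j&=Y_{j-1}(k_j-k_{j-1})\cdots Y_1(k_j-k_1),\\
\mathcal B_j&=Y_1(k_j+k_1)\cdots Y_{j-1}(k_j+k_{j-1})\,Y_j(k_j+k_{j+1})\cdots Y_{N-1}(k_j+k_N),\\
\mathcal C_j&=Y_{N-1}(k_j-k_N)\cdots Y_j(k_j-k_{j+1}).
\end{split}
\label{T}
\end{equation}
These matrices commute, and we write $T^m=\prod_jT_j^{m_j}$ for $m\in\Z^N$. Conjugation with $S_w$ shows that for $w\in W$
\begin{equation}
T^{wm}(wk)=R\,T^m(k)R^{-1},
\label{cov}
\end{equation}
with an invertible matrix $R$ that does not depend on $m$.

A shortest word expresses $T^m$ as $\e^{2\i Lm\cdot k}$ times a product of factors $Y(\alpha_p\cdot k)$ with $\alpha_p\cdot m>0$. Each factor has a nonnegative time delay,
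\begin{equation}
-\i Y^{-1}Y'(u)=\frac{1+P}{2}\,\varphi(u),\qquad \varphi(u)=\frac{2c}{u^2+c^2}.
\end{equation}
For real $k$ this gives the operator inequality
\begin{equation}
-\i(T^m)^{-1}(m\cdot\partial_k)T^m\ge2L|m|^2 .
\label{positive}
\end{equation}

Let $\nu(k)$ be the dimension of the space of vectors fixed by all $T_j(k)$. It is $W$-invariant by Eq.~(\ref{cov}). We call $k\in\R^N$ regular if the $|k_j|$ are distinct and nonzero. In Appendix~\ref{app:complete} we derive from the propagator that
\begin{equation}
Z_N=\frac1{2^NN!}\sum_{k\ \mathrm{regular}}\nu(k)\,\e^{-\beta|k|^2}.
\label{bethe}
\end{equation}

\subsection{Poisson summation}

We follow the inclusion--exclusion strategy used for scalar phases in \cite{kato,urbina,ksv}. The stabilizer of $k$ in $W$ is generated by reflections, so the sum of $\det w$ over it equals 1 if $k$ is regular and 0 otherwise. We insert this in Eq.~(\ref{bethe}) and sort the elements $w$ by cycle type.

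A cycle of length $n$ with an even number of sign changes forces $n$ momenta to agree up to signs, and it has the weight $(-1)^{n-1}/2n$. A cycle with an odd number forces them to vanish, and it has the weight $(-1)^n/2n$. The cycles of the second kind are generated by $\exp\sum_n(-z)^n/2n=(1+z)^{-1/2}$. By $W$-invariance we therefore only need the subspaces
\begin{equation}
k=(\underbrace{0,\dots,0}_{n_0},\underbrace{q_1,\dots,q_1}_{n_1},\dots,\underbrace{q_r,\dots,q_r}_{n_r}),\qquad n_0\ge0,\quad n_1,\dots,n_r\ge1 .
\label{stratum}
\end{equation}

If $k_j=k_{j+1}$, then $Y_j(0)=-1$ implies $T_j=T_{j+1}$. If $k_1=0$, the factors in $T_1$ cancel in pairs. Hence $T_j=1$ in the block of zeros, and all $T_j$ in block $a$ equal one matrix $U_a(q)$. The role of the Gaudin determinant is played by
\begin{equation}
\G(q)=\frac{(-\i)^r}{r!}(U_1\cdots U_r)^{-1}\sum_{\sigma,\tau}\sgn(\sigma\tau)\,
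\frac{\partial U_{\sigma(1)}}{\partial q_{\tau(1)}}\cdots\frac{\partial U_{\sigma(r)}}{\partial q_{\tau(r)}},
\label{G}
\end{equation}
where $\sigma$ and $\tau$ are permutations of $1,\dots,r$, and $\G=1$ for $r=0$. The exponentials cancel, so $\G$ is rational in $q$ and polynomial in $L$.

In Appendix~\ref{app:poisson} we prove the Poisson formula
\begin{equation}
\sum_{q\in\R^r}\nu\,\e^{-\beta\sum_an_aq_a^2}=\sum_{m\in\Z^r}\int\frac{\dd^rq}{(2\pi)^r}\,\e^{-\beta\sum_an_aq_a^2}\tr\big[U_1^{m_1}\cdots U_r^{m_r}\G\big],
\label{poisson}
\end{equation}
in which the terms $m\ne0$ add up to $O(L^r\e^{-cL/2})$. Keeping $m=0$ yields a polynomial in $L$. By Eq.~(\ref{remainder}) its difference from $\bar Z_N$ tends to zero as $L\to\infty$, so the two polynomials coincide:
\begin{equation}
\boxed{\ \bar Z_N=\sum_{r=0}^N\frac1{r!}\sum_{n_0+\dots+n_r=N}\binom{-1/2}{n_0}\int_{\R^r}\prod_{a=1}^r\Big[\frac{\dd q_a}{2\pi}\frac{(-1)^{n_a-1}}{2n_a}\e^{-\beta n_aq_a^2}\Big]\tr\G(q).\ }
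\label{main}
\end{equation}
This holds for every $V$, every $L$ and every $c>0$. The DOS $\bar\rho_N(E)$ follows on replacing the Gaussian by $\delta(E-\sum_an_aq_a^2)$. The attractive case is the analytic continuation in $c$, which is given by Eq.~(\ref{weyl}).

For spinless bosons Eq.~(\ref{main}) reduces to the expansion of \cite{ksv}, with $\tr\G=\det M$ and
\begin{equation}
\begin{split}
(n_aM_{ab})={}&\sum_an_a\big[2L+2n_0\varphi(q_a)+2(n_a-1)\varphi(2q_a)\big]e_ae_a^T\\
&+\sum_{a<b}\sum_\pm n_an_b\,\varphi(q_a\pm q_b)(e_a\pm e_b)(e_a\pm e_b)^T .
\end{split}
\label{spinless}
\end{equation}

\section{\boldmath Particles with spin $1/2$}

We now take $V=(\C^2)^{\otimes N}$, so that the trace includes all spin states. We set $B=1$ for bosons and $B=0$ for fermions.

\subsection{Reduction to scalar phases}

The eigenvalues of the $T_j$ are solutions of the nested Bethe equations. We can avoid them, because $\tr\G$ is unchanged under a deformation of the walls that makes the eigenvalues explicit.

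Multiply $S_0$ from the left by $1+sk_1\sigma_1^+$ and $S_N$ by $1-sk_N\sigma_N^-$, where $\sigma^\pm$ raise and lower a spin. These are triangular solutions of the reflection equation \cite{sklyanin}
\begin{equation}
\mathcal K(x)Y(x+y)\mathcal K(y)Y(y-x)=Y(y-x)\mathcal K(y)Y(x+y)\mathcal K(x).
\end{equation}
Indeed, let $\mathcal K(x)=1+xQ$ with $Q^2=0$ and $[Q,PQP]=0$. The two sides agree in orders 0 and 2 in $Q$, and in order 1 they differ by a multiple of $(2xy-2xy)[Q,P]=0$. Also $\mathcal K(x)\mathcal K(-x)=1$. So the relations of $\widetilde W$ still hold, and the matrices
\begin{equation}
T_j(k;s)=\e^{2\i k_jL}\mathcal A_j(1+sk_j\sigma_1^+)\mathcal B_j(1+sk_j\sigma_N^-)\mathcal C_j
\end{equation}
commute and satisfy Eq.~(\ref{cov}). They and their inverses are polynomials in $s$.

Apply the coefficient of $s^2$ to the state with all spins up. The factors $\mathcal A_j$ and $\mathcal C_j$ act as scalars. The spin lowered at site $N$ reaches site 1, where it must be raised, only if every factor in $\mathcal B_j$ acts by exchange. This state is therefore a common eigenvector, with eigenvalues
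\begin{equation}
t_j(k)=\e^{2\i k_jL}k_j^2\prod_{l\ne j}\frac{k_j+k_l}{k_j+k_l+\i c}\Big(\frac{k_j-k_l-\i c}{k_j-k_l+\i c}\Big)^B .
\label{t}
\end{equation}

The joint spectrum of commuting matrices depends continuously on them. Hence the $T_j(k;s)$ have a joint eigenvalue $s^2[t_j(k)+o(1)]$ as $s\to\infty$. Using Eq.~(\ref{cov}) for the sign changes $\varepsilon\in\{\pm1\}^N$ we find the joint eigenvalues
\begin{equation}
\tau_j^\varepsilon=\big\{s^2[t_j(\varepsilon k)+o(1)]\big\}^{\varepsilon_j},\qquad \varepsilon k=(\varepsilon_1k_1,\dots,\varepsilon_Nk_N).
\end{equation}
Near a generic complex $k$ these $2^N$ joint eigenvalues are distinct for large $s$, so they exhaust the spectrum. They are then simple and holomorphic in $k$. The error terms are locally uniform, and by Cauchy's estimate the logarithmic derivatives converge as well.

Let $M_a$ be the product of the $T_j(k;s)$ over block $a$, and consider on the full $k$-space the form
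\begin{equation}
\Omega=\frac1{r!}\sum_\sigma\sgn\sigma\,\tr\big[(M_1\cdots M_r)^{-1}\dd M_{\sigma(1)}\wedge\dots\wedge\dd M_{\sigma(r)}\big].
\end{equation}
It is a polynomial in $s$. By Eq.~(\ref{traceid}) it equals $\sum_\varepsilon\bigwedge_a\dd\log\prod_{j\in a}\tau_j^\varepsilon$, which has a finite limit as $s\to\infty$. Thus $\Omega$ does not depend on $s$.

We equate its values at $s=0$ and $s=\infty$ and restrict to the subspace (\ref{stratum}), where $M_a=U_a^{n_a}$ at $s=0$. This gives
\begin{equation}
n_1\cdots n_r\,\tr\G=\sum_\varepsilon\det\Big(\frac{\partial\vartheta^\varepsilon_a}{\partial q_b}\Big),\qquad
\vartheta_a^\varepsilon=-\i\log\prod_{j\in a}t_j(\varepsilon k)^{\varepsilon_j}.
\label{abelian}
\end{equation}
The restriction can be made term by term. The only factors of $t_j(\varepsilon k)$ that vanish identically on the subspace come from opposite signs within one block, and they cancel in $\vartheta_a^\varepsilon$.

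\subsection{Smooth part of the DOS}

The individual terms in Eq.~(\ref{abelian}) have poles at $q_a=0$ and $q_a=\pm q_b$, although their sum does not. In Appendix~\ref{app:fold} we show that the residues at these poles account exactly for the block of zeros and for all negative signs. What remains is the term with all $\varepsilon_j=1$, integrated along a line $\operatorname{Im}q=\eta>0$:
\begin{equation}
\boxed{\ \bar Z_N=\sum_{r=1}^N\frac1{r!}\sum_{n_1+\dots+n_r=N}\int_{(\R+\i\eta)^r}\prod_{a=1}^r\Big[\frac{\dd q_a}{2\pi}\frac{(-1)^{n_a-1}}{n_a}\e^{-\beta n_aq_a^2}\Big]\det M .\ }
\label{folded}
\end{equation}
Differentiating Eq.~(\ref{t}) we obtain
\begin{equation}
\begin{split}
M_{ab}&=\delta_{ab}\Big[D(q_a)+\sum_{b'}K^+(q_a,q_{b'})n_{b'}\Big]-K^-(q_a,q_b)n_b,\\
D(q)&=2L-\frac{2\i}q-2\psi(2q),\qquad K^\pm(q,q')=B\varphi(q-q')\pm\psi(q+q'),\qquad \psi(u)=\frac c{u(u+\i c)}.
\end{split}
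\label{M}
\end{equation}

For fermions all poles of the integrand lie at $q_a=0$ or $q_a+q_b\in\{0,-\i c\}$. Raising the contour therefore performs the analytic continuation, and Eq.~(\ref{folded}) holds for \emph{every} real $c$ provided $\eta>\max(0,-c/2)$. Bound states need no separate treatment.

For bosons the continuation is done as follows. As in Eq.~(\ref{spinless}), the matrix $(n_aM_{ab})$ is a sum of terms $w_e(l_e\cdot q)\,l_el_e^T$ with $l_e\in\{e_a,e_a\pm e_b\}$. By the Cauchy--Binet formula its determinant is the sum of $\det(l_e)^2\prod_ew_e$ over sets of $r$ linearly independent vectors $l_e$. Into each product we insert
\begin{equation}
\varphi(u)=\int_{-\infty}^\infty\e^{-c|\xi|+\i u\xi}\dd\xi,\qquad
\psi(u)=\int_0^\infty(\e^{-c\xi}-1)\e^{\i u\xi}\dd\xi,\qquad
\frac{\i}u=\int_0^\infty\e^{\i u\xi}\dd\xi .
\label{fourier}
\end{equation}
The $q$-integrals then give $\prod_a(4\pi\beta n_a)^{-1/2}\exp[-(\sum_e\xi_el_{e,a})^2/4\beta n_a]$. This Gaussian is positive definite in the $\xi_e$, because the $l_e$ are independent. The remaining integrals, at most $N$-fold, are thus entire in $c$ and give $\bar Z_N$ for attractive coupling. The same steps apply to spinless bosons.

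\subsection{Boundary free energy}

The matrix (\ref{M}) has the structure met in diagonal scattering, so we can sum over $N$ by the graph expansion of \cite{ksv}. In the expansion of $\det M$ every vertex $a$ does one of three things. It is a root with weight $D(q_a)$, or it points to a vertex $b$ with weight $K^+n_b$, or it lies on a cycle of arrows $K^-n_b$, with a sign $-1$ for each such cycle.

The logarithm of $\Xi=1+\sum_{N\ge1}z^N\bar Z_N$ is the sum over connected graphs. These are rooted trees, and cycles of either kind with trees attached. Write $\langle\,\cdot\,\rangle=\int_{\R+\i\eta}\dd q/2\pi$. Summing the attached trees turns the weight of a vertex into $(-1)^{n-1}y^n/n$, where
\begin{equation}
y(q)=z\,\e^{-\beta q^2}\exp\big\langle K^+(q,\cdot)\log(1+y)\big\rangle .
\label{nlie}
\end{equation}
The sum over $n$ gives $\log(1+y)$ for a root. A vertex on a cycle carries one more factor $n$ and gives $f=y/(1+y)$. Cycles of length $p$ contribute $\pm\operatorname{Tr}(K^\pm f)^p/p$, where the operators act with the measure $\langle\,\cdot\,\rangle$. Altogether,
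\begin{equation}
\boxed{\ \log\Xi=2L\big\langle\log(1+y)\big\rangle-2\Big\langle\Big[\frac\i q+\psi(2q)\Big]\log(1+y)\Big\rangle+\log\frac{\det(1-K^-f)}{\det(1-K^+f)}\ }
\label{gfun}
\end{equation}
as an identity of power series in $z$. For fermions it holds for all real $c$ with the contour chosen above. For attractive bosons each coefficient is continued by means of Eq.~(\ref{fourier}).

The first term is the bulk contribution, for which integral equations with kernels of the type $\psi$ were found in \cite{patu}. The other two terms equal $-\beta$ times the free energy of the two walls. By Eq.~(\ref{remainder}), each Taylor coefficient of the logarithm of the exact grand partition function agrees with that of Eq.~(\ref{gfun}) up to terms exponentially small in $L^2$.

\subsection{Comparison with the two-body result and perturbation theory}

For two spinless bosons, Eqs.~(\ref{main}) and (\ref{spinless}) have four terms. Using $\int\varphi(u)\e^{-\beta u^2}\dd u/2\pi=\E(c\sqrt\beta)$ they add up to
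\begin{equation}
\bar Z_2=\frac{L^2}{8\pi\beta}-\frac{(2+\sqrt2)L}{8\sqrt{\pi\beta}}+\frac{\sqrt2L\,\E_1}{4\sqrt{\pi\beta}}+\frac38-\frac{\E_1}4-\frac{\E_2}2+\frac{\E_1^2}4,
\label{two}
\end{equation}
where $\E_1=\E(c\sqrt{\beta/2})$ and $\E_2=\E(c\sqrt\beta)$. This is the Laplace transform of the full DOS of \cite{geiger}, with $\tilde\mu=c^2/2$. The bound-state terms found there follow from $\E(-x)=2\e^{x^2}-\E(x)$.

For fermions write $\log\Xi=\sum_NC_Nz^N$. Let $y_1=\e^{-\beta q^2}$, $D_0=2L-2\i/q$, $(\psi*h)(q)=\langle\psi(q+\cdot)h\rangle$ and $\chi=\psi*y_1$. Iterating Eq.~(\ref{nlie}) gives $C_1=\langle D_0y_1\rangle$ and
\begin{equation}
\begin{split}
C_2&=\big\langle D_0(y_1\chi-\tfrac12y_1^2)-\psi(2q)y_1^2\big\rangle,\\
C_3&=\big\langle D_0\big[\tfrac12y_1\chi^2+y_1\,\psi*(y_1\chi-\tfrac12y_1^2)-y_1^2\chi+\tfrac13y_1^3\big]\big\rangle\\
&\quad+\big\langle\psi(2q)(\tfrac43y_1^3-2y_1^2\chi)\big\rangle+\tfrac23\operatorname{Tr}(\psi y_1)^3 .
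\end{split}
\end{equation}
In the last term $\psi$ stands for the kernel $\psi(q+q')$. The three-body result is $\bar Z_3=C_3+C_1C_2+C_1^3/6$.

Inserting Eq.~(\ref{fourier}) shows that the $c$-dependent part of $C_2$ equals that of Eq.~(\ref{two}). This is as it must be, since only the singlet interacts. For three particles the same substitution gives
\begin{equation}
C_3-C_3\big|_{c=0}=c\Big[\frac L{\sqrt2\,\pi}-\Big(1+\frac1{\sqrt2}-\frac1{\sqrt3}\Big)\sqrt{\frac\beta\pi}\Big]+O(c^2).
\end{equation}
This agrees, including the wall term, with first-order perturbation theory, $\Delta\log\Xi=-2c\beta\int n(x)^2\dd x$. Here $n(x)=\sum_p(-1)^{p-1}z^p(1-\e^{-x^2/p\beta})/\sqrt{4\pi p\beta}$ is the free density per spin at distance $x$ from a wall.

\section{Conclusion}

We extended the two-body Weyl expansion of \cite{geiger} to any number of particles with arbitrary spin and statistics, for repulsive and attractive coupling. The remainder is bounded with the optimal exponent. For spin $1/2$, the trace of the matrix Gaudin determinant turned out to be invariant under a deformation of the walls. This replaces the nested Bethe equations by explicit scalar phases and gives the boundary free energy of the Gaudin--Yang gas in the determinant form known from diagonal scattering.

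Two limitations remain. Equation~(\ref{gfun}) is proved order by order in the fugacity, and we have not shown that the limit $L\to\infty$ commutes with the sum over $N$ at finite density. Moreover, the scalar formulas include all spin states with equal weight. A fixed polarization or a higher spin is covered by Eqs.~(\ref{weyl}) and (\ref{main}), but we have not reduced these cases to Fredholm determinants.

\appendix

\section{Gaussian bounds}
\label{app:bounds}

For $x,y\in\F$ put $v=x-wy$, $\xi=\sum_p\epsilon_p\alpha_p$ and $t=\sum_p\epsilon_p$. Every mirror crossed separates $x$ from $wy$. Hence $\alpha_p\cdot v>0$ and $|v+\xi|^2\ge|v|^2+|\xi|^2$.

Let $\rho$ be the signed permutation of $(1,\dots,N)$ that has the signs and the ordering of $v$, after a small perturbation of $v$ if necessary. Then $\alpha_p\cdot\rho\ge1$ for all $p$, so $t\le\rho\cdot\xi\le N^{3/2}|\xi|$. It follows that
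\begin{equation}
K_0(v+\xi)\le K_0(v)\,\e^{-t^2/4N^3\beta}\le K_0(v)\,\e^{4N^3|c|^2\beta-2|c|t}.
\end{equation}
Each detour now contributes at most $1+2|c|\int_0^\infty\e^{-|c|\epsilon}\dd\epsilon=3$, which proves Eq.~(\ref{bound}). Derivatives of $K_0$ are bounded by a multiple of $K_0$ at $2\beta$ and are treated in the same way.

To prove Eq.~(\ref{gap}), move each particle straight from $x_i$ to $(wx)_i$ and fold its path back into $[0,L]$. The end points are a permutation of the starting points, so the paths join into closed loops. A gap that is entered is therefore traversed at least twice.

If gap $j$ is not entered, $w$ acts as a signed permutation about 0 on the first $j$ coordinates, and about $L$ on the others. It then lies in the group generated by the $s_i$ with $i\ne j$, so $j\notin J(w)$. Thus $\sum_i|x_i-(wx)_i|\ge2|g|$, and the Cauchy--Schwarz inequality gives Eq.~(\ref{gap}).

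The difference $Z_N-\bar Z_N$ has two parts. The first comes from the $w$ that contain all letters. For these, $d=|x-wx|/L\ge2/\sqrt N$ and $3^\ell\le\e^{C(1+d)}$, and at most $C(1+d')^N$ images have $d\le d'$. For $L^2\ge\beta$ their sum is bounded by $C\beta^{-N/2}\exp(4N^3c^2\beta-L^2/N\beta)$, and the volume of $\F$ is $L^N/N!$.

The second part comes from the region $|g|>L$ in Eq.~(\ref{weyl}). Since $k_w$ does not depend on $L$, Eqs.~(\ref{bound}) and (\ref{gap}) apply there too. This part is at most $C\beta^{-N/2}\e^{4N^3c^2\beta}\int_L^\infty u^{N-1}\e^{-u^2/N\beta}\dd u$. Both parts obey Eq.~(\ref{remainder}).

\section{Poisson summation for commuting matrices}
\label{app:poisson}

Let $M_1,\dots,M_r$ be commuting matrices that depend on parameters and are smoothly diagonalizable, with joint eigenvalues $\mu^\alpha=(\mu_1^\alpha,\dots,\mu_r^\alpha)$. For any function $h$,
\begin{equation}
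\frac1{r!}\sum_\sigma\sgn\sigma\,\tr\big[h(M)\,\dd M_{\sigma(1)}\wedge\dots\wedge\dd M_{\sigma(r)}\big]=\sum_\alpha h(\mu^\alpha)\,\dd\mu^\alpha_1\wedge\dots\wedge\dd\mu^\alpha_r .
\label{traceid}
\end{equation}
This is a known formula for traces of differential forms \cite{lipman}, and it has a short proof. In an eigenbasis the entries of $\dd M_b$ are $\delta_{\alpha\alpha'}\dd\mu_b^\alpha+\Gamma_{\alpha\alpha'}(\mu_b^{\alpha'}-\mu_b^\alpha)$, with $\Gamma$ independent of $b$. The trace is a sum over closed paths of indices. Antisymmetrization produces for each path a determinant, in which every factor $\Gamma$ contributes a row $\mu^{\alpha'}-\mu^\alpha$. These rows sum to zero, so only the terms without $\Gamma$ survive.

For smooth commuting unitary or Hermitian matrices, Eq.~(\ref{traceid}) applies on the dense open set where the number of distinct joint eigenvalues is locally constant. If $h$ is smooth, its left side is smooth everywhere.

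Let $h_\epsilon(\theta)=(2\pi)^{-r}\sum_m\hat h(\epsilon m)\e^{\i m\cdot\theta}$ be a smooth, nonnegative, radial approximation of the periodic $\delta$-function, supported within a distance $\epsilon$ of $2\pi\Z^r$. In terms of the joint eigenphases $\theta^\alpha$ of the $U_a$, Eq.~(\ref{traceid}) reads
\begin{equation}
\omega_\epsilon(q):=\tr[h_\epsilon(U)\G]=\sum_\alpha h_\epsilon(\theta^\alpha)\det(\partial\theta^\alpha/\partial q).
\end{equation}
Apply Eq.~(\ref{positive}) to vectors $m$ of the form (\ref{stratum}). It shows that the symmetric part of the matrix $n_b\,\partial\theta_b^\alpha/\partial q_a$ is at least $2L\operatorname{diag}(n_a)$. Each Jacobian is therefore at least $(2L)^r$, and
\begin{equation}
\omega_\epsilon\ge(2L)^r\|h_\epsilon(U)\| .
\label{dominate}
\end{equation}

Away from the points with $\nu>0$, the function $\omega_\epsilon$ vanishes for small $\epsilon$. Near such a point $q^*$ put $p=q-q^*$, and restrict the $U_b$ to the $\nu$-dimensional spectral subspace on which they are all close to 1. In a smooth orthonormal frame they become $\e^{\i\Theta_b(p)}$, with commuting Hermitian $\Theta_b$ and $\Theta_b(0)=0$.

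Equation~(\ref{positive}) gives $\sum_bn_bp_b\Theta_b\ge L|p|^2$ for small $p$. So $q^*$ is isolated, and $\omega_\epsilon$ is locally supported in $|p|=O(\epsilon)$. The matrices $(1-t)\Theta_b+tp_b$ also commute, and they obey a bound of the same kind for $0\le t\le1$. For this family the form (\ref{traceid}) with $h=h_\epsilon$ is closed on $(p,t)$-space, as its right side shows. By Stokes' theorem the local mass of $\omega_\epsilon$ equals its value at $t=1$, which is $\nu$. Hence $\omega_\epsilon\to\sum_q\nu\,\delta_q$ on compact sets.

Finally, integrate $\omega_\epsilon$ against the Gaussian and insert the Fourier series of $h_\epsilon$. In the term $m$ shift $q_a$ by $\i(c/4)\sgn m_a$. No pole is crossed and $\|Y^{\pm1}\|\le3$ on the new contour, so $\|\prod_aU_a^{m_a}\|\le(C\e^{-cL/2})^{\sum|m_a|}$. For large $cL$ the series therefore converges uniformly in $\epsilon$, and its terms $m\ne0$ sum to $O(L^r\e^{-cL/2})$. The same bound with $\beta/2$ in place of $\beta$ controls the tails of the positive measures $\omega_\epsilon\dd^rq$. Letting $\epsilon\to0$ proves Eq.~(\ref{poisson}).

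\section{Counting of the eigenstates}
\label{app:complete}

For scalar wave functions the completeness of the Bethe states is known \cite{emsiz}, and Poisson summation along the Bethe map is also used in \cite{vandiejen}. We need the statement for general $V$ and large $cL$.

Let $0<k_1<\dots<k_N$, and let $a$ be fixed by all $T_j(k)$. The amplitude $\sum_{w\in W}S_w(a\delta_k)$ is invariant under $\widetilde W$, so it defines an eigenfunction with energy $|k|^2$. These eigenfunctions are linearly independent as $k$ varies and $a$ runs through a basis, because distinct exponentials are independent.

Conversely, let $f$ be smooth with compact support in $\F$, and put $A=\sum_{w\in W}S_w\hat f$, which is bounded. The image sum for the propagator converges absolutely, so for $x\in\F$
\begin{equation}
(\e^{-\beta H}f)(x)=\lim_{\epsilon\to0}\int\dd^Nk\,\e^{\i k\cdot x-\beta|k|^2}\,h_\epsilon(T(k))A(k).
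\end{equation}
By Eq.~(\ref{dominate}) with $r=N$, the measures $h_\epsilon(T)A\,\dd^Nk$ are dominated by a multiple of $\omega_\epsilon\dd^Nk$. A subsequence thus converges to $\sum_ka(k)\delta_k$ with $\|a(k)\|\le C\nu(k)$, and the Gaussian tails are uniformly small.

The limit is invariant under $S_w$ for $w\in W$, because $h_\epsilon$ is radial. Since $\|(T_j-1)h_\epsilon(T)\|\le C\epsilon\|h_\epsilon(T)\|$, it also satisfies $T_j(k)a(k)=a(k)$. If $k$ is not regular, some point of its orbit is fixed by an $s_j$ with $j<N$. There $S_j$ acts as $-1$, so $a$ vanishes on the whole orbit.

Hence $\e^{-\beta H}f$ is a uniformly convergent series of the eigenfunctions constructed above. Such vectors are dense, and Eq.~(\ref{bethe}) follows.

\section{Folding of the contours}
\label{app:fold}

The phases $\vartheta_a^\varepsilon$ depend only on $n_0$ and on the numbers $p$ and $\bar p$ of positive and negative signs in each block. We encode a block by the monomial $\gamma=X^p\bar X^{\bar p}$, with $n=p+\bar p$, and the zeros by $\zeta^{n_0}$. Define
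\begin{equation}
I(\gamma_1,\dots,\gamma_r\,|\,\zeta^{n_0})=\int\prod_a\frac{\dd q_a}{2\pi}\e^{-\beta n_aq_a^2}\det\Big(\frac{\partial\vartheta_a}{\partial q_b}\Big),\qquad \frac c4>\operatorname{Im}q_1>\dots>\operatorname{Im}q_r>0,
\end{equation}
with $I=1$ for $r=0$, and extend $I$ multilinearly. All identities below are understood at fixed total degree $N$.

Let $\Lambda(u)=\sum_{n\ge1}(-1)^{n-1}u^n/n^2$, and let $\e^F$ stand for the sum of the sequences $(F,\dots,F)$ of length $r$, divided by $r!$. Since $\tr\G$ is analytic near the real axis, we may use the above contours in Eq.~(\ref{main}). Together with Eq.~(\ref{abelian}) it then states that $\bar Z_N$ is the part of degree $N$ of the left side of
\begin{equation}
I\big(\e^{\Lambda(X+\bar X)/2}\,\big|\,(1+2\zeta)^{-1/2}\big)=I\big(\e^{\Lambda(X)}\,\big|\,1\big).
\label{claim}
\end{equation}
The right side gives Eq.~(\ref{folded}), since for positive signs there are no poles at $q_a=q_b$ and the contours can be merged. It remains to prove Eq.~(\ref{claim}).

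By Eq.~(\ref{t}), $\e^{\i\vartheta_a}$ contains the factors
\begin{equation}
(q_a-q_b)^{p_a\bar p_b-\bar p_ap_b}\qquad\text{and}\qquad q_a^{(p_a-\bar p_a)(1+n_0+n_a)} .
\end{equation}
If two neighboring contours are exchanged, only the pole $q_a=q_b$ is crossed. We have $\dd\vartheta_a\wedge\dd\vartheta_b=\dd\vartheta_a\wedge\dd(\vartheta_a+\vartheta_b)$, and $\vartheta_a+\vartheta_b$ is regular there and becomes the phase of the merged block. The residue theorem gives
\begin{equation}
I(\dots,F,G,\dots)-I(\dots,G,F,\dots)=I(\dots,[F,G],\dots),\qquad [F,G]=X\bar X\,(\partial_{\bar X}F\,\partial_XG-\partial_XF\,\partial_{\bar X}G).
\label{rule1}
\end{equation}

If the lowest contour is moved through the real axis, only the pole $q_r=0$ is crossed, and on it the block joins the zeros. The substitution $q_r\to-q_r$ then restores the contour and turns $\gamma$ into $\bar\gamma=X^{\bar p}\bar X^p$. Thus
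\begin{equation}
I(\dots,\gamma-\bar\gamma\,|\,\zeta^{n_0})=-(p-\bar p)(1+n_0+n)\,I(\dots|\,\zeta^{n_0+n}).
\end{equation}
On the diagonal $X=\bar X=\zeta$, the derivation $[\gamma-\bar\gamma,\,\cdot\,]$ restricts to $-(p-\bar p)\zeta^{n+1}\partial_\zeta$. With the notation $G^\Delta=\partial_\zeta G(\zeta,\zeta)$, the last rule can therefore be written as
\begin{equation}
I(\dots,F\,|\,G^\Delta)=I(\dots|\,[F,G]^\Delta)\qquad\text{if } F(\bar X,X)=-F(X,\bar X).
\label{rule2}
\end{equation}

By Eq.~(\ref{rule1}), exponentials inside $I$ multiply as in the group of the Lie algebra of power series without constant term. This is the algebra familiar from wall-crossing \cite{ks}. Its center is trivial, so the group acts faithfully on power series through $\e^{[F,\,\cdot\,]}$. With $u=X+\bar X$ and $u\Lambda'(u)=\log(1+u)$ one finds
\begin{equation}
\begin{split}
\e^{\Lambda(X)}&:\ (X,\bar X)\mapsto\big(X,\ \bar X/(1+X)\big),\\
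\e^{\Lambda(\bar X)}&:\ (X,\bar X)\mapsto\big(X(1+\bar X),\ \bar X\big),\\
\e^{t\Lambda(u)}&:\ (u,X/\bar X)\mapsto\big(u,\ (1+u)^tX/\bar X\big).
\end{split}
\end{equation}
Composing the first two as algebra automorphisms gives $\e^{\Lambda(X)}\e^{\Lambda(\bar X)}=\e^{\Lambda(u)}$. This is the classical limit of Sch\"utzenberger's identity for the quantum dilogarithm \cite{faddeev}.

Define $F$ by $\e^{\Lambda(X)}=\e^{\Lambda(u)/2}\e^F$. The exchange $X\leftrightarrow\bar X$ reverses the bracket, and with it the order of group products. It maps $\e^F$ to $\e^{\Lambda(\bar X)}\e^{-\Lambda(u)/2}$, which equals $\e^{-F}$ by the identity just proved. Hence $F$ is antisymmetric.

Since $1=X^\Delta$, repeated use of Eq.~(\ref{rule2}) yields
\begin{equation}
I\big(\e^{\Lambda(X)}\,\big|\,1\big)=I\big(\e^{\Lambda(u)/2}\,\big|\,(\e^{[F,\,\cdot\,]}X)^\Delta\big).
\end{equation}
Now $\e^{\Lambda(X)}$ fixes $X$, and on the diagonal $\e^{-\Lambda(u)/2}$ maps $X$ to $2\zeta/(1+\sqrt{1+2\zeta})=\sqrt{1+2\zeta}-1$. The derivative of this function is $(1+2\zeta)^{-1/2}$, which proves Eq.~(\ref{claim}).

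\begin{thebibliography}{99}
\bibitem{lieb} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{yang} M. Gaudin, Phys. Lett. A \textbf{24}, 55 (1967); C. N. Yang, Phys. Rev. Lett. \textbf{19}, 1312 (1967).
\bibitem{gaudin} M. Gaudin, Phys. Rev. A \textbf{4}, 386 (1971); N. Oelkers, M. T. Batchelor, M. Bortz, and X.-W. Guan, arXiv:cond-mat/0511694.
\bibitem{balian} R. Balian and C. Bloch, Ann. Phys. (N.Y.) \textbf{60}, 401 (1970).
\bibitem{geiger} B. Geiger, J.-D. Urbina, Q. Hummel, and K. Richter, arXiv:1705.09637.
\bibitem{hummel} Q. Hummel, J. D. Urbina, and K. Richter, arXiv:1603.02775; arXiv:1902.08674.
\bibitem{kato} G. Kato and M. Wadati, arXiv:cond-mat/0212321; arXiv:cond-mat/0212323.
\bibitem{urbina} J. D. Urbina, M. Kelly, and K. Richter, arXiv:2401.17891.
\bibitem{dorey} P. Dorey, D. Fioravanti, C. Rim, and R. Tateo, arXiv:hep-th/0404014.
\bibitem{pozsgay} B. Pozsgay, arXiv:1003.5542.
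\bibitem{ksv} I. Kostov, D. Serban, and D.-L. Vu, arXiv:1809.05705.
\bibitem{ksv2} I. Kostov, D. Serban, and D.-L. Vu, arXiv:1906.01909.
\bibitem{lattice} B. Pozsgay and O. R\'akos, arXiv:1804.09992; Y.-J. He and Y. Jiang, arXiv:2412.12869.
\bibitem{patu} A. Kl\"umper and O. I. P\^a\c tu, arXiv:1103.6152; O. I. P\^a\c tu and A. Kl\"umper, arXiv:1512.07485.
\bibitem{gutkin} E. Gutkin and B. Sutherland, Proc. Natl. Acad. Sci. USA \textbf{76}, 6057 (1979); E. Emsiz, E. M. Opdam, and J. V. Stokman, Commun. Math. Phys. \textbf{264}, 191 (2006).
\bibitem{tracy} C. A. Tracy and H. Widom, J. Phys. A \textbf{41}, 485204 (2008); arXiv:1205.4054; S. Prolhac and H. Spohn, arXiv:1109.3404.
\bibitem{humphreys} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups} (Cambridge University Press, 1990), Chaps. 1, 4, and 5.
\bibitem{sklyanin} I. V. Cherednik, Theor. Math. Phys. \textbf{61}, 977 (1984); E. K. Sklyanin, J. Phys. A \textbf{21}, 2375 (1988).
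\bibitem{lipman} J. Lipman, \emph{Residues and Traces of Differential Forms via Hochschild Homology} (American Mathematical Society, 1987), following work of B. Ang\'eniol.
\bibitem{emsiz} E. Emsiz, Lett. Math. Phys. \textbf{91}, 61 (2010).
\bibitem{vandiejen} J. F. van Diejen and E. Emsiz, arXiv:2612.35784.
\bibitem{ks} M. Kontsevich and Y. Soibelman, arXiv:0811.2435; D. Gaiotto, G. W. Moore, and A. Neitzke, arXiv:0807.4723.
\bibitem{faddeev} L. D. Faddeev and R. M. Kashaev, Mod. Phys. Lett. A \textbf{9}, 427 (1994).
\end{thebibliography}

\end{document}
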